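\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25.4mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the formula for Chatterjee's rank correlation\\ under Student-$t$ dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs \cite{Fuchs} recently expressed Chatterjee's rank correlation $\xi$ of the Student-$t$ copula through two ${}_4F_3$ series. We give a shorter proof of this formula, for all degrees of freedom and all values of the correlation parameter. Differentiating in the correlation parameter and integrating by parts once removes the Student-$t$ distribution function from the problem. A beta integral and a linear substitution evaluate what remains, and the two series then arise from a single Gauss hypergeometric function. The same computation reduces the strict monotonicity of $\xi$ in the degrees of freedom to two explicit likelihood ratio comparisons.
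\end{abstract}

\section{Introduction}\label{sec:intro}

The Student-$t$ copula $C_{\nu,\rho}$, with $\nu>0$ degrees of freedom and correlation parameter $|\rho|<1$, describes two Gaussian variables that are multiplied by one common random scale. The shared scale makes them dependent even at $\rho=0$, where Kendall's tau and Spearman's rho are zero. A coefficient that does register this dependence is the one of Dette, Siburg and Stoimenov \cite{DSS}, which is the population version of Chatterjee's rank correlation \cite{Chatterjee}. For a copula $C$ it equals
\begin{equation}\label{eq:def}
 \xi(C)=6\int_{(0,1)^2}(\partial_1C)^2\dd\lambda-2
       =1-6\int_{(0,1)^2}\partial_1C\,(1-\partial_1C)\dd\lambda ,
\end{equation}
where $\lambda$ is Lebesgue measure and the second form uses $\int\partial_1C\dd\lambda=1/2$. We write $\xi(\nu,\rho)=\xi(C_{\nu,\rho})$.

Values of $\xi$ for a number of copula families are collected in \cite{AnsariRockel}. The Student-$t$ family was settled by Fuchs \cite[Theorem~2.2]{Fuchs}, whose proof is the only one we know of. It writes the integrand in \eqref{eq:def} in terms of a squared hypergeometric function and, after three substitutions, identifies the law of an auxiliary random variable by computing all its moments. The Stein identity for the beta distribution then leads to a differential equation. Its solution is expanded by a connection formula and integrated term by term twice. The boundary cases rest on general continuity and semicontinuity theorems for $\xi$.

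We avoid the squared function altogether by computing $\partial_\rho\xi$ first. This derivative is the integral of an elementary function, and a beta integral followed by a linear substitution turns it into an expectation over two independent variables (Proposition~\ref{prop:der}). No moment problem, Stein identity or hypergeometric differential equation is needed, and dominated convergence covers the boundary cases. Only the last step, a connection formula followed by termwise integration, is shared with \cite{Fuchs}. Both devices behind our computation are classical. Differentiation in $\rho$ goes back to Plackett \cite{Plackett} for normal probabilities and was carried over to $t$ probabilities by Genz \cite{Genz}. Merging two denominators by a beta integral is known as Feynman's parametrization \cite{Feynman}.

Our computation also shortens the proof that $\xi(\nu,\rho)$ strictly decreases in $\nu$ \cite[Theorem~2.8]{Fuchs}. We keep Fuchs's idea of comparing $k$-th derivatives for $\nu$ between $2k-1$ and $2k+1$. The longest part of his argument, which derives the unimodality of a density ratio from a second-order differential equation, is no longer required.

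Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Nothing from \cite{Fuchs} is assumed.

\section{Chatterjee's rank correlation for the Student-$t$ copula}\label{sec:main}

Throughout, $m=(\nu+1)/2$ and $t=\sqrt{1-\rho^2}$. Dividing a standard bivariate $t$ vector by $\sqrt\nu$ does not change its copula. We may therefore work with a vector $(X,Y)$ that has density $\frac{\nu}{2\pi t}\,q^{-m-1/2}$, where
\begin{equation}\label{eq:q}
 q=1+y^2+\frac{(x-\rho y)^2}{t^2}=(1+x^2)(1+w^2),
 \qquad w=\frac{y-\rho x}{t\sqrt{1+x^2}} .
\end{equation}
In the coordinates $(x,w)$ this density becomes the product
\begin{equation}\label{eq:fg}
 f(x)\,g(w)=\frac{\nu}{2\pi}\,(1+x^2)^{-m}(1+w^2)^{-m-1/2}
\end{equation}
of two probability densities $f$ and $g$. Thus $X$, and by symmetry $Y$, has density $f$. The conditional distribution function of $Y$ given $X=x$ is $K(x,y)=\int_{-\infty}^{w}g$, and \eqref{eq:def} reads
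\begin{equation}\label{eq:start}
 \xi(\nu,\rho)=1-6\iint_{\R^2}K(1-K)\,f(x)f(y)\dd x\dd y .
\end{equation}

\subsection{Explicit representations}

Let $(a)_n=a(a+1)\cdots(a+n-1)$ and
${}_{p+1}F_p(a_0,\dots,a_p;b_1,\dots,b_p;z)=\sum_{n\ge0}\frac{(a_0)_n\cdots(a_p)_n}{(b_1)_n\cdots(b_p)_n}\frac{z^n}{n!}$.
For $\nu\notin\{1/2,3/2,\dots\}$ put
\begin{align*}
 \mathcal A_\nu(z)&={}_4F_3\bigl(\tfrac12,\tfrac12,\tfrac{\nu+1}2,\tfrac{1-\nu}2;\ \tfrac32,\nu+\tfrac12,\tfrac12-\nu;\ z\bigr),\\
 \mathcal B_\nu(z)&={}_4F_3\bigl(\nu+1,\nu+1,\tfrac\nu2+1,\tfrac{3\nu}2+1;\ \nu+\tfrac32,\nu+2,2\nu+1;\ z\bigr),\\
 e_\nu&=\frac{3\cos(\pi\nu/2)\,\Gamma(\nu/2+1)\,\Gamma(3\nu/2+1)\,\Gamma(-\nu-1/2)}{2^{2\nu+1}(\nu+1)\,\pi^2\,\Gamma(\nu+1/2)} .
\end{align*}

\begin{theorem}[Hypergeometric representation; Fuchs \cite{Fuchs}]\label{thm:main}
Let $\nu>0$ and $|\rho|<1$. If $\nu\notin\{1/2,3/2,\dots\}$, then
\begin{equation}\label{eq:main}
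 \xi(\nu,\rho)=1-\frac{3\sqrt{1-\rho^2}}{\pi}\,\mathcal A_\nu(1-\rho^2)-(1-\rho^2)^{\nu+1}\,e_\nu\,\mathcal B_\nu(1-\rho^2).
\end{equation}
At each excluded value of $\nu$, the right-hand side has a limit in $\nu$, and this limit is $\xi(\nu,\rho)$. For every $\nu>0$, the expression extends continuously to $\rho=\pm1$ with the value $\xi(\nu,\pm1)=1$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a formula for the derivative in $\rho$. Let $\beta(a,b)$ denote the law with density $x^{a-1}(1-x)^{b-1}/\B(a,b)$ on $(0,1)$, and $\beta'(a,b)$ the law with density $x^{a-1}(1+x)^{-a-b}/\B(a,b)$ on $(0,\infty)$. For independent random variables
\[
 V\sim\beta(\tfrac12,\nu),\qquad S\sim\beta'(m,\nu+\tfrac12),
\]
define
\[
 \Phi_\nu(z)=\E\bigl[(1+zVS)^{m-1}\bigr],\qquad 0\le z\le1 .
\]
The moments of $S$ of order $p\in[0,\nu+\frac12)$ are finite, so $\Phi_\nu$ is finite and continuous.

\begin{proposition}[Derivative in the correlation parameter]\label{prop:der}
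For all $\nu>0$ and $|\rho|<1$,
\begin{equation}\label{eq:der}
 \partial_\rho\,\xi(\nu,\rho)=\frac{3\rho}{\pi t}\,\Phi_\nu(t^2)
 \qquad\text{and}\qquad
 \xi(\nu,\rho)=1-\frac3\pi\int_0^{t}\Phi_\nu(r^2)\dd r .
\end{equation}
\end{proposition}

\begin{example}
We have $\Phi_1=1$ and $\Phi_3(z)=1+z\,\E[V]\,\E[S]=1+\frac4{35}z$. Hence $\xi(1,\rho)=1-3t/\pi$ and $\xi(3,\rho)=1-(109-4\rho^2)\,t/(35\pi)$, in agreement with \cite[Example~2.4]{Fuchs}.
\end{example}

\begin{remark}
The second identity in \eqref{eq:der} is equivalent to \cite[Lemma~5.3]{Fuchs}. There $VS$ is replaced by a product of independent $\beta(m,m-\frac12)$ and $\beta'(\frac12,2m-\frac12)$ variables, which has the same law. Our contribution is the direct derivation of this identity and the use of the factors $V$ and $S$.
\end{remark}

\subsection{Monotonicity in the parameter vector}

The behavior in $\rho$ can be read off from \eqref{eq:der}. The behavior in $\nu$ takes a short additional argument.

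\begin{theorem}[Strict monotonicity; Fuchs \cite{Fuchs}]\label{thm:mon}
On $(0,\infty)\times(-1,1)$, the value $\xi(\nu,\rho)$ is strictly increasing in $|\rho|$ and strictly decreasing in $\nu$.
\end{theorem}

\section{Proofs of Section \ref{sec:main}}\label{sec:proofs}

Apart from the standard identities for the gamma and beta functions, Theorem~\ref{thm:main} needs three textbook facts. The first is Euler's integral \cite[15.6.1]{DLMF}, written in the variable $s\in(0,\infty)$: for $c>b>0$ and $0<z\le1$,
\begin{equation}\label{eq:euler}
 {}_2F_1(a,b;c;1-z)=\frac1{\B(b,c-b)}\int_0^\infty s^{b-1}(1+s)^{a-c}(1+zs)^{-a}\dd s .
\end{equation}
The second is Gauss's connection formula \cite[15.8.4]{DLMF}: for $c>0$, $d=c-a-b\notin\Z$ and $0<z<1$,
\begin{equation}\label{eq:gauss}
\begin{split}
 {}_2F_1(a,b;c;1-z)&=\frac{\Gamma(c)\Gamma(d)}{\Gamma(c-a)\Gamma(c-b)}\,{}_2F_1(a,b;1-d;z)\\
 &\quad+\frac{\Gamma(c)\Gamma(-d)}{\Gamma(a)\Gamma(b)}\,z^{d}\,{}_2F_1(c-a,c-b;1+d;z),
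\end{split}
\end{equation}
where $1/\Gamma$ vanishes at the poles of $\Gamma$. The third is that a ${}_{p+1}F_p$ series converges absolutely at $z=1$ if its excess $\sum b_i-\sum a_i$ is positive \cite[\S16.2(iii)]{DLMF}.

\begin{lemma}\label{lem:cont}
The function $\xi$ is continuous on $(0,\infty)\times(-1,1)$. For fixed $\nu$, it tends to $1$ as $\rho\to\pm1$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:start} is continuous in $(\nu,\rho)$. For $\nu$ in a compact interval it is at most a constant times $(1+x^2)^{-m_0}(1+y^2)^{-m_0}$ with some $m_0>1/2$. As $\rho\to\pm1$, we have $|w|\to\infty$, and hence $K(1-K)\to0$, whenever $y\ne\pm x$. Both claims follow by dominated convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:der}}]
\emph{Step 1: integration by parts.} From \eqref{eq:q},
\[
 \partial_\rho w=\frac{\rho y-x}{t^3\sqrt{1+x^2}},\qquad
 \partial_x w=-\frac{\rho+xy}{t\,(1+x^2)^{3/2}} .
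\]
We multiply by $g(w)$ and use \eqref{eq:fg}, $1+w^2=q/(1+x^2)$ and $\nu/2=m-\frac12$ to get
\begin{align}
 f(x)\,\partial_\rho K&=\frac{\nu\,(\rho y-x)}{2\pi t^3}\,q^{-m-1/2}=\frac1{2\pi t}\,\partial_x\bigl(q^{1/2-m}\bigr),\label{eq:plackett}\\
 f(y)\,\partial_x K&=-\frac{\nu}{2\pi t}\,\frac{(\rho+xy)(1+x^2)^{m-1}}{(1+y^2)^m}\,q^{-m-1/2}.\label{eq:dx}
\end{align}
Identity \eqref{eq:plackett} is the Plackett--Genz formula, differentiated in $x$. Since $|x-\rho y|\le t\sqrt q$, we have $|\partial_\rho K|\le g(w)\sqrt{1+w^2}/t^2\le g(0)/t^2$, so \eqref{eq:start} may be differentiated under the integral sign. We insert \eqref{eq:plackett} and integrate by parts in $x$. There are no boundary terms, because $K$ is bounded and $q\to\infty$ as $|x|\to\infty$. This gives
\[
 \partial_\rho\xi
 =-\frac{3}{\pi t}\iint(1-2K)\,\partial_x\bigl(q^{1/2-m}\bigr)f(y)\dd x\dd y
 =-\frac{6}{\pi t}\iint q^{1/2-m}f(y)\,\partial_xK\dd x\dd y .
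\]
By \eqref{eq:dx},
\begin{equation}\label{eq:J}
 \partial_\rho\xi=\frac{3\nu}{\pi^2t^2}\,J,\qquad
 J=\iint_{\R^2}\frac{(\rho+xy)(1+x^2)^{m-1}}{q^{2m}\,(1+y^2)^m}\dd x\dd y .
\end{equation}
The integral $J$ converges absolutely. Indeed, $|\rho+xy|^2\le(1+x^2)(1+y^2)$ and $1+x^2\le q$, so the modulus of its integrand is at most $q^{-m-1/2}$, a multiple of the density of $(X,Y)$.

\smallskip
\emph{Step 2: evaluation of $J$.} We merge the two denominators by the beta integral
\begin{equation}\label{eq:feyn}
 \frac1{q^{2m}(1+y^2)^m}=\frac1{\B(m,2m)}\int_0^\infty\frac{s^{m-1}\dd s}{\bigl(q+s(1+y^2)\bigr)^{3m}} .
\end{equation}
Its integrand is positive, so Fubini's theorem allows us to integrate over $(x,y)$ first. For fixed $s$, put $\tau=t\sqrt{1+s}$ and $\sigma=\sqrt{\rho^2+\tau^2}=\sqrt{1+t^2s}$, and substitute
\[
 x=\sigma u,\qquad y=\frac{\rho u+\tau v}{\sigma},\qquad \mathrm dx\dd y=\tau\dd u\dd v .
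\]
Then $(x-\rho y)/\tau=(\tau u-\rho v)/\sigma$, so that $y^2+(x-\rho y)^2/\tau^2=u^2+v^2$. Consequently,
\[
 q+s(1+y^2)=(1+s)(1+u^2+v^2),\qquad \rho+xy=\rho(1+u^2)+\tau uv .
\]
The term $\tau uv$ is odd in $v$ and contributes nothing. Using $\int_\R(1+u^2+v^2)^{-3m}\dd v=\B(\frac12,3m-\frac12)(1+u^2)^{1/2-3m}$ and $1+x^2=(1+u^2)\bigl(1+t^2s\frac{u^2}{1+u^2}\bigr)$, we are left with
\[
 J=\rho t\,\frac{\B(\frac12,3m-\frac12)}{\B(m,2m)}
 \int_0^\infty\!\!\int_\R\Bigl(1+t^2s\,\frac{u^2}{1+u^2}\Bigr)^{m-1}
 \frac{\mathrm du}{(1+u^2)^{\nu+1/2}}\;\frac{s^{m-1}\dd s}{(1+s)^{3m-1/2}} .
\]
The weight in $s$ is $\B(m,\nu+\frac12)$ times the law of $S$. Under $u\mapsto u^2/(1+u^2)$, the weight in $u$ becomes $\B(\frac12,\nu)$ times the law of $V$. As $m+\nu+\frac12=3m-\frac12$, almost all gamma factors cancel:
\[
 J=\rho t\,\frac{\B(\frac12,3m-\frac12)\,\B(m,\nu+\frac12)\,\B(\frac12,\nu)}{\B(m,2m)}\,\Phi_\nu(t^2)
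  =\rho t\,\frac{\pi\,\Gamma(\nu)}{\Gamma(2m)}\,\Phi_\nu(t^2)=\frac{\pi\rho t}{\nu}\,\Phi_\nu(t^2).
\]
With \eqref{eq:J}, this is the first identity in \eqref{eq:der}. The two sides of the second identity therefore have the same derivative in $\rho$, and by Lemma~\ref{lem:cont} both tend to $1$ as $\rho\to1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\Lambda_\nu(z)=\E[(1+zS)^{m-1}]$, so that $\Phi_\nu(z)=\E[\Lambda_\nu(zV)]$. Euler's integral \eqref{eq:euler} with $(a,b,c)=(1-m,m,\nu+\frac32)$ states that
\begin{equation}\label{eq:Lambda}
 \Lambda_\nu(z)=\frac{\Gamma(\frac\nu2+1)\,\Gamma(\frac{3\nu}2+1)}{\Gamma(\nu+\frac32)\,\Gamma(\nu+\frac12)}\;{}_2F_1\bigl(1-m,m;\nu+\tfrac32;1-z\bigr),\qquad 0<z\le1 .
\end{equation}
Suppose that $\nu$ is not a half-integer. Then \eqref{eq:gauss} applies with $d=\nu+\frac12$, and its first coefficient is the reciprocal of the prefactor in \eqref{eq:Lambda}. Since $1/(\Gamma(m)\Gamma(1-m))=\cos(\pi\nu/2)/\pi$, we obtain for $0<z<1$
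\begin{equation}\label{eq:two}
 \Lambda_\nu(z)={}_2F_1\bigl(\tfrac{1-\nu}2,\tfrac{\nu+1}2;\tfrac12-\nu;z\bigr)
 +\frac\pi3\,2^{2\nu+1}(\nu+1)\,e_\nu\,z^{\nu+1/2}\,{}_2F_1\bigl(\tfrac{3\nu}2+1,\tfrac\nu2+1;\nu+\tfrac32;z\bigr).
\end{equation}
By Proposition~\ref{prop:der}, $\frac\pi3(1-\xi)=\int_0^t\E[\Lambda_\nu(r^2V)]\dd r$. Let $\rho\neq0$. Then $r^2V\le t^2<1$, so both series in \eqref{eq:two} converge uniformly and may be integrated term by term. A power $z^p$ is thereby replaced by
\[
 \frac{t^{2p+1}}{2p+1}\,\E[V^p]=\frac{t^{2p+1}}{2p+1}\,\frac{\Gamma(p+\frac12)\,\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(p+\nu+\frac12)} .
\]
For $p=n$ and $p=\nu+\frac12+n$ with $n\in\N_0$, this equals, respectively,
\[
 t\;\frac{(\frac12)_n(\frac12)_n}{(\frac32)_n(\nu+\frac12)_n}\,t^{2n}
 \qquad\text{and}\qquad
 \frac{t^{2\nu+2}}{2^{2\nu+1}(\nu+1)}\;\frac{(\nu+1)_n(\nu+1)_n}{(\nu+2)_n(2\nu+1)_n}\,t^{2n},
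\]
where the second expression uses the duplication formula $\Gamma(\nu+\frac12)\Gamma(\nu+1)=2^{-2\nu}\sqrt\pi\,\Gamma(2\nu+1)$. The two terms of \eqref{eq:two} thus become $t\,\mathcal A_\nu(t^2)$ and $\frac\pi3\,e_\nu\,t^{2\nu+2}\,\mathcal B_\nu(t^2)$. This proves \eqref{eq:main} for $\rho\ne0$.

Both $\mathcal A_\nu$ and $\mathcal B_\nu$ have excess $1/2$ and are therefore continuous on $[0,1]$. The case $\rho=0$, the limits at half-integers $\nu$, and the extension to $\rho=\pm1$ now all follow from Lemma~\ref{lem:cont}.
\end{proof}

The remaining proof uses one more standard fact \cite[Theorem~1.C.1]{SS}: if the ratio of the densities (or probability mass functions) of $Z'$ and $Z$ is decreasing, then $Z'$ is stochastically smaller than $Z$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mon}}]
Monotonicity in $|\rho|$ follows from \eqref{eq:der} and $\Phi_\nu>0$. For monotonicity in $\nu$, fix $k\in\N_0$ and let $\nu$ range over $I_k=(2k-1,2k+1)\cap(0,\infty)$. By \eqref{eq:der} and the continuity of $\xi$, it suffices to show that $\Phi_\nu(z)$ is strictly increasing in $\nu\in I_k$ for each $z\in(0,1)$.

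On $I_k$ we have $m-1<k<\nu+\frac12$. The derivatives of $(1+zVS)^{m-1}$ and $(1+zS)^{m-1}$ of order at most $k$ are thus bounded by a multiple of the integrable variable $(1+S)^k$, and $\Phi_\nu,\Lambda_\nu\in C^k[0,1]$. For $0\le j\le k$,
\begin{equation}\label{eq:at0}
 \Phi_\nu^{(j)}(0)=\E[V^j]\,\E[S^j]\prod_{i=0}^{j-1}(m-1-i)
 =(\tfrac12)_j\prod_{i=0}^{j-1}\frac{\nu^2-(2i+1)^2}{4\nu^2-(2i+1)^2}.
\end{equation}
Every factor in the last product is positive and increasing in $\nu\in I_k$.

Differentiating \eqref{eq:Lambda} $k$ times shows that $\Lambda_\nu^{(k)}(z)$ is a constant multiple of
\[
 {}_2F_1\bigl(k+1-m,k+m;k+\nu+\tfrac32;1-z\bigr)=\sum_{n\ge0}\omega_n(1-z)^n,
 \qquad
 \frac{\omega_{n+1}}{\omega_n}=\frac{(n+k+\frac12)^2-\nu^2/4}{(n+1)(n+k+\nu+\frac32)} .
\]
These ratios are positive and decreasing in $\nu\in I_k$, and $\sum\omega_n<\infty$ because the excess is $\nu+\frac12-k>0$. Let $N_\nu$ have probability mass function proportional to $\omega_n$. Letting $z\downarrow0$ identifies the constant and gives $\Lambda_\nu^{(k)}(z)=\Lambda_\nu^{(k)}(0)\,\E[(1-z)^{N_\nu}]$. Therefore
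\begin{equation}\label{eq:kth}
 \Phi_\nu^{(k)}(z)=\E\bigl[V^k\Lambda_\nu^{(k)}(zV)\bigr]=\Phi_\nu^{(k)}(0)\;\E\bigl[(1-zV_\nu^*)^{N_\nu}\bigr],
\end{equation}
where $V_\nu^*\sim\beta(k+\frac12,\nu)$ is independent of $N_\nu$.

Now take $\nu<\nu'$ in $I_k$. The ratio $\PP(N_{\nu'}=n)/\PP(N_\nu=n)$ decreases in $n$. The ratio of the densities of $V_{\nu'}^*$ and $V_\nu^*$ is a multiple of $(1-b)^{\nu'-\nu}$, which decreases in $b$. So $N_{\nu'}$ and $V^*_{\nu'}$ are stochastically smaller than $N_\nu$ and $V_\nu^*$, and the laws of $V^*_{\nu'}$ and $V^*_\nu$ differ. For $z\in(0,1)$, the function $(1-zb)^n$ decreases in $n$ and in $b$, strictly in $b$ when $n\ge1$. The last expectation in \eqref{eq:kth} is thus strictly larger for $\nu'$ than for $\nu$.

By \eqref{eq:at0} and \eqref{eq:kth}, the difference $\delta=\Phi_{\nu'}-\Phi_\nu$ satisfies $\delta^{(k)}>0$ on $(0,1)$ and $\delta^{(j)}(0)\ge0$ for $j<k$. Integrating $k$ times yields $\delta>0$ on $(0,1)$, as required.
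\end{proof}

\end{document}
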